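# A short proof of maximal $L_p$-regularity for the Stokes system with dynamic outflow boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothe, Kashiwabara and Köhne proved maximal $L_p$-regularity for the Stokes system in a half-space under three dynamic outflow conditions. We give one short proof for all three. It uses only Riesz transforms, the Poisson kernel and the classical $L_p$-theory of the heat equation. Up to a small error, the boundary conditions form a triangular system of scalar equations $\alpha\partial_tz+\theta\sqrt{-\Delta_x}\,z=k$. A Neumann series removes the error.

## 1. The theorem

Let $n\ge2$, $\Omega=\{(x,y):x\in\mathbb R^{n-1},\ y>0\}$, $\Gamma=\partial\Omega$ and $J=(0,t_0)$ with $t_0<\infty$. Write $\gamma$ for the trace on $\Gamma$, and split the velocity $u=(v,w)$ into its $x$- and $y$-components. We consider

$$
\partial_tu-\Delta u+\nabla q=f,\qquad \operatorname{div}u=g\quad\text{in }J\times\Omega,\qquad u(0)=u_0=(v_0,w_0). \tag{1}
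$$

Put

$$
B_v=\alpha\partial_t\gamma v-\kappa\gamma\partial_yv-\nabla_x\gamma w,\qquad
B_w=\alpha\partial_t\gamma w-(\kappa+1)\gamma\partial_yw+\gamma q .
$$

The three boundary conditions are

$$
\begin{aligned}
&\text{(T)}&B_v&=h_v,&\gamma w&=h_w;\\
&\text{(N)}&\gamma v&=h_v,&B_w&=h_w;\\
&\text{(F)}&B_v&=h_v,&B_w&=h_w.
\end{aligned}
$$

We call the equations containing $B_v$ or $B_w$ *dynamic*. These are the conditions TDO, NDO and FDO of [1], written in the time variable $t/\mathrm{Re}$, with the pressure, the force and the dynamic data multiplied by $\mathrm{Re}$. Then $\kappa=1+\alpha V\,\mathrm{Re}$, so the hypothesis $V>-1/(\alpha\,\mathrm{Re})$ of [1] is $\kappa>0$.

We use the same notation for spaces of scalar and vector functions. Set $X=W^{1-1/p}_p(\Gamma)$ and

$$
\begin{aligned}
\mathcal X&=L_p(J;X),\\
E&=H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega)),\\
Y&=W_p^{1-1/2p}(J;L_p(\Gamma))\cap L_p(J;W_p^{2-1/p}(\Gamma)),\\
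Z&=H^1_p(J;X)\cap L_p(J;W_p^{2-1/p}(\Gamma))\subset Y.
\end{aligned}
$$

Let $\hat H^{-1}_p$ be the dual of $H^1_{p'}(\Omega)$ equipped with the norm $\|\nabla\varphi\|_{p'}$.

A *solution* is a pair $(u,q)$ satisfying the equations, with $u\in E$, $\nabla q\in L_p(J\times\Omega)$, and $q\in L_p$ on bounded subsets of $J\times\Omega$. In cases (N) and (F) we also require $\gamma q\in\mathcal X$. In case (T) we identify pressures that differ by a function of $t$.

Time derivatives on $\Gamma$ are taken in the sense of distributions. A dynamic equation with right side in $\mathcal X$ then forces the corresponding trace, $\gamma v$ or $\gamma w$, to lie in $Z$.

**Theorem.** *Let $1<p<\infty$, $p\ne3/2$, and $\alpha,\kappa>0$. Assume the following.*

**(D1)** *$f\in L_p(J\times\Omega)$, $g\in L_p(J;H^1_p(\Omega))$ and $u_0\in W_p^{2-2/p}(\Omega)$. Each of $h_v,h_w$ lies in $\mathcal X$ if its equation is dynamic, and in $Y$ otherwise.*

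**(D2)** *In cases (T) and (F), $a_0\in W_p^{2-2/p}(\Gamma)$ is given, and $a_0=\gamma v_0$ if $p>3/2$. In case (N), $h_v(0)=\gamma v_0$ if $p>3/2$.*

**(D3)** *There is a function $\eta$, equal to $h_w$ in case (T) and belonging to $Z$ otherwise, such that $\eta(0)=\gamma w_0$ if $p>3/2$, and the functional*

$$
\ell(t)\varphi=-\int_\Omega g(t)\varphi-\int_\Gamma\eta(t)\gamma\varphi
$$

*belongs to $H^1_p(J;\hat H_p^{-1})$ and satisfies*

$$
\ell(0)\varphi=\int_\Omega u_0\cdot\nabla\varphi\qquad(\varphi\in H^1_{p'}(\Omega)). \tag{2}
$$

*Then (1) with (T), (N) or (F) has exactly one solution, where in cases (T) and (F) we require $(\gamma v)(0)=a_0$. The norms $\|u\|_E$ and $\|\nabla q\|_p$, the $Z$-norms of the dynamic traces, and in cases (N) and (F) the norm $\|\gamma q\|_{\mathcal X}$, are bounded by a constant times the sum of the norms of $f,g,u_0,h,a_0,\eta,\ell$.*

*If in case (T) or (F) also $h_v\in W_p^{1/2-1/2p}(J;L_p(\Gamma))$, then $\gamma v\in W_p^{3/2-1/2p}(J;L_p(\Gamma))$, with the corresponding estimate.*

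*Conversely, if a solution has its dynamic traces in $Z$, then its data satisfy (D1)–(D3).*

### Relation to the original statement

This theorem contains the main theorem of [1], the half-space theorem in §2.3 of the arXiv version. Our $\ell$ is $F(g,-\eta)$ there. Two points about initial values need comment.

First, for $p\ge2$, [1] assumes $\operatorname{div}u_0=g(0)$ in place of (2). In this range $u_0\in H^1_p(\Omega)$, $\eta\in C(\bar J;L_p(\Gamma))$, and

$$
g\in L_p(J;H^1_p(\Omega))\cap H^1_p(J;H_p^{-1}(\Omega))\subset C(\bar J;L_p(\Omega)).
$$

Hence (2) follows from Green's formula. For $p<2$, [1] states no condition on $\operatorname{div}u_0$, but one is needed: there is no solution if $u_0\in C_c^\infty(\Omega)$ is not solenoidal and all other data vanish. By the converse in the theorem, (2) excludes no solvable problem.

Second, for $p<3/2$ the trace $\gamma v_0$ in the hypotheses of [1] does not exist. It must be read as a separate datum $a_0$. Otherwise uniqueness fails, as the theorem shows when $a_0\neq0$ and all other data vanish.

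Our statement also admits $p=3$, and needs no time regularity of the dynamic data for existence. We do not revisit the wedge results, which [1] derives from half-space results by reflection.

### Previous work and what is new

The proof in [1] is the only proof of the full theorem that I know. It rests on:

- maximal regularity for the inhomogeneous Stokes–Dirichlet problem [2];
- the theory of parabolic problems with dynamic boundary conditions [3];
- the Kalton–Weis joint $H^\infty$-calculus [4], on homogeneous and inhomogeneous scales;
- a separate inversion of the Fourier–Laplace boundary symbol in each of the three cases, followed by estimates on complex sectors.

Later work treats related problems. Pražák and Zelina [5] use Mikhlin's theorem to prove $L_p$ resolvent estimates for dynamic slip, which corresponds to (T) with $\kappa=1$. Hilbert space results in bounded domains are given in [6] for dynamic slip and in [7] for a dynamic outflow condition. None of these gives the theorem above.

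The proof below uses none of the four listed ingredients and quotes no result about the Stokes system or about dynamic boundary conditions. The new step is the decomposition (9) of the boundary operators. Its principal part is triangular after one addition, and its remainder is small by an elementary integral estimate.

Several ideas are borrowed. Lemmas 1(a), 3 and 4 adapt Ukai's solution formula [8]. Reducing a dynamic condition to a Dirichlet-to-Neumann operator is an established method for scalar equations; see [9]. The integral in Lemma 2 comes from the known formula for $(\partial_t-\Delta_x)^{1/2}$; see [10]. The reflection in §6 is standard; see [11].

## 2. Classical tools

Let ${}_0E$ and ${}_0Z$ be the subspaces with zero initial value. Put ${}_0Y=\gamma({}_0E)$, which contains ${}_0Z$ by (H) below.

**(R) Riesz transforms** [12, Chs. II–III]. Let $\Lambda=(-\Delta_x)^{1/2}$, and let $R$ be the vector of multipliers $i\xi/|\xi|$ in $x$. It is bounded on $L_p$, and

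$$
\nabla_x=R\Lambda,\qquad R\cdot R=-1,\qquad \Lambda=-R\cdot\nabla_x .
$$

The matrix $Q$ of multipliers $\zeta_j\zeta_k/|\zeta|^2$ is bounded on $L_p(\mathbb R^n)$. The field $QG$ is a gradient, $\operatorname{div}QG=\operatorname{div}G$, and $\partial_j(QG)_k=Q_{jk}\operatorname{div}G$. In particular, $\operatorname{div}G$ determines $QG$.

**(P) The Poisson kernel** [12, Chs. III, V, VII]. The operators $P_y=e^{-y\Lambda}$ form a strongly continuous contraction semigroup on $L_p(\Gamma)$, whose generator has domain $H^1_p(\Gamma)$. They satisfy

$$
P_y=\int_0^\infty m_y(\tau)e^{\tau\Delta_x}\,d\tau,\qquad
m_y(\tau)=\frac{y\,e^{-y^2/4\tau}}{\sqrt{4\pi}\,\tau^{3/2}} . \tag{3}
$$

The harmonic extension $P\varphi(\cdot,y)=P_y\varphi$ obeys $\|\nabla P\varphi\|_{L_p(\Omega)}\le C\|\varphi\|_X$.

By the mean value property, a harmonic $G\in L_p(\Omega)$ lies in $H^k_p(\{y>\varepsilon\})$ for all $k$ and all $\varepsilon>0$, with norm at most $C_{k,\varepsilon}\|G\|_p$. There it is the Poisson integral of $G(\cdot,\varepsilon)$. Hence $(\partial_y+\Lambda)G=0$.

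**(H) The heat equation and traces** [13, Chs. II, IV], [14]. For $p\neq3/2$, the map $u\mapsto((\partial_t-\Delta)u,\gamma u,u(0))$ is an isomorphism from $E$ onto the space of triples

$$
(f,z,u_0)\in L_p(J\times\Omega)\times Y\times W_p^{2-2/p}(\Omega)
$$

with $z(0)=\gamma u_0$ if $p>3/2$. The analogous statement without boundary data holds on $\mathbb R^n$. The map $\gamma\nabla$ is bounded from $E$ to $\mathcal X\cap W_p^{1/2-1/2p}(J;L_p(\Gamma))$. By the trace method of real interpolation, $z\mapsto z(0)$ maps $Z$ onto $W_p^{2-2/p}(\Gamma)$ with a bounded right inverse.

For $z\in{}_0Y$, let $\mathcal Hz\in{}_0E$ solve the homogeneous heat equation with trace $z$. For $z\in{}_0Z$, extended by zero to $t<0$,

$$
\mathcal Hz(t,\cdot,y)=\int_0^\infty m_y(\tau)e^{\tau\Delta_x}z(t-\tau)\,d\tau . \tag{4}
$$

This is the classical formula for smooth $z$, and it extends by density.

**Norms.** The $p$-th power of the norm of $X$ is

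$$
\|\varphi\|_p^p+\int\|\varphi(\cdot+x')-\varphi\|_p^p\,|x'|^{2-n-p}\,dx'.
$$

By Fubini's theorem, an operator on $L_p(J\times\Gamma)$ that commutes with translations in $x$ therefore has the same bound on $\mathcal X$. Also $Z=\{z:z,\partial_tz,\Lambda z\in\mathcal X\}$.

For $\lambda>0$ put

$$
\|k\|_\lambda=\|e^{-\lambda t}k\|_{\mathcal X},\qquad [z]_\lambda=\|\partial_tz\|_\lambda+\|\Lambda z\|_\lambda .
$$

Young's inequality gives $\|z\|_\lambda\le\lambda^{-1}\|\partial_tz\|_\lambda$ on ${}_0Z$. Thus $[\,\cdot\,]_\lambda$ is an equivalent norm on ${}_0Z$.

## 3. Two estimates

**Lemma 1.** *(a) The operator $Uk(y)=\Lambda\int_0^yP_{y-\tau}k(\tau)\,d\tau$ is bounded on $L_p(\Omega)$, and*

$$
U(\partial_y+\Lambda)\chi=\Lambda\chi-\Lambda P\gamma\chi\qquad(\chi\in H^1_p(\Omega)). \tag{5}
$$

*(b) For $\theta>0$, the operator $D_\theta=\alpha\partial_t+\theta\Lambda:{}_0Z\to\mathcal X$ is bijective, and $[z]_\lambda\le C\|D_\theta z\|_\lambda$ with $C$ independent of $\lambda$.*

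*Proof.* (a) Extend $k$ by zero, and let $\rho$ be the variable dual to $y$. Then $U$ has the symbol

$$
\frac{|\xi|}{|\xi|+i\rho}=\frac{|\xi|^2-i\rho|\xi|}{|\xi|^2+\rho^2}.
$$

Hence $U=\sum_{j<n}(Q_{jj}-R_jQ_{jn})$, which is bounded. Identity (5) is the variation of constants formula.

(b) After rescaling time we may assume $\alpha=\theta=1$. The only possible solution of $D_1z=k$ is $z(t)=\int_0^tP_{t-\tau}k(\tau)\,d\tau$. It lies in ${}_0Z$ by (a), with $t$ in place of $y$.

Young's inequality gives $\lambda\|z\|_\lambda\le\|k\|_\lambda$. Since $D_1(e^{-\lambda t}z)=e^{-\lambda t}(k-\lambda z)$, part (a) gives $\|\Lambda z\|_\lambda\le2\|U\|\,\|k\|_\lambda$. Finally, $\partial_tz=k-\Lambda z$. ∎

Define the bounded operator $K:{}_0Y\to\mathcal X$ by

$$
-\gamma\partial_y\mathcal Hz=(\Lambda+K)z .
$$

It is the difference between the Dirichlet-to-Neumann maps of the heat and Laplace equations. The next lemma shows that it is small compared with $\partial_t$.

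**Lemma 2.** *For $z\in{}_0Z$ we have $\|Kz\|_\lambda\le\lambda^{-1/2}\|\partial_tz\|_\lambda$.*

*Proof.* Writing $z(t)-z(t-\tau)$ as an integral of $\partial_tz$ gives

$$
\|z-z(\cdot-\tau)\|_\lambda\le\frac{1-e^{-\lambda\tau}}{\lambda}\|\partial_tz\|_\lambda .
$$

In $L_p(J\times\Gamma)$, $Kz$ is the limit of $(Pz-\mathcal Hz)/y$ as $y\downarrow0$. By (3), (4) and dominated convergence,

$$
Kz=\frac1{\sqrt{4\pi}}\int_0^\infty e^{\tau\Delta_x}\bigl(z-z(\cdot-\tau)\bigr)\frac{d\tau}{\tau^{3/2}} .
$$

The claim follows because $e^{\tau\Delta_x}$ is a contraction and $\int_0^\infty(1-e^{-\lambda\tau})\tau^{-3/2}d\tau=\sqrt{4\pi\lambda}$. ∎

## 4. Free flows

A *free flow* is a pair with $u\in{}_0E$ and $\nabla q\in L_p(J\times\Omega)$ that solves (1) with $f=0$ and $g=0$. No boundary condition is imposed.

**Lemma 3.** *For a tangential field $d\in{}_0Y$, put $s=-R\cdot d$ and*

$$
w=U\mathcal Hs,\qquad v=\mathcal Hd-Rw,\qquad q=P(2\Lambda+K)s .
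$$

*This is a free flow $\Sigma(d)$, depending boundedly on $d$. Its traces are*

$$
\begin{gathered}
\gamma u=(d,0),\qquad \gamma q=(2\Lambda+K)s\in\mathcal X,\\
-\gamma\partial_yv=(\Lambda+K)d+\Lambda Rs,\qquad \gamma\partial_yw=\Lambda s .
\end{gathered} \tag{6}
$$

*Proof.* Let $\varphi=\mathcal Hs=-R\cdot\mathcal Hd$. By the definition of $U$,

$$
(\partial_y+\Lambda)w=\Lambda\varphi,\qquad\gamma w=0 .
$$

Since $U$ commutes with $\partial_t$ and $\nabla_x$, the functions $w,\partial_tw,\nabla_xw,\nabla_x^2w$ lie in $L_p$, and $w(0)=0$. The equation $\partial_yw=\Lambda(\varphi-w)$ then bounds $\partial_yw$, $\nabla_x\partial_yw$ and $\partial_y^2w$ in turn. Thus $u\in{}_0E$, and (6) follows. By (P), $\nabla q\in L_p$. Moreover,

$$
\operatorname{div}u=-\Lambda\varphi+\Lambda w+\partial_yw=0 .
$$

Put $\chi=(\Lambda-\partial_y)\varphi$, so that $q=P\gamma\chi$. Since $\Delta=(\partial_y-\Lambda)(\partial_y+\Lambda)$, we have $\Delta w=-\Lambda\chi$. By (5),

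$$
\partial_tw=U\Delta\varphi=-U(\partial_y+\Lambda)\chi=-\Lambda\chi+\Lambda q .
$$

Hence $(\partial_t-\Delta)w=\Lambda q=-\partial_yq$ and $(\partial_t-\Delta)v=-R\Lambda q=-\nabla_xq$. ∎

To obtain a nonzero normal trace we add a potential flow. The operator

$$
S=(1+\alpha\Lambda)^{-1}=\int_0^\infty e^{-\tau}P_{\alpha\tau}\,d\tau
$$

is bounded on $X$ and on ${}_0Z$, and so is $\Lambda S=(1-S)/\alpha$. Given a tangential field $a\in{}_0Z$ and a scalar $\beta\in{}_0Z$, define

$$
\psi=\alpha S\beta,\qquad b=\Lambda\psi=\beta-S\beta,\qquad d=a+Rb . \tag{7}
$$

All three lie in ${}_0Z$, and $\alpha b+\psi=\alpha\beta$.

The pair $(-\nabla P\psi,\ P\partial_t\psi)$ has velocity $P(-Rb,b)$ and solves the homogeneous Stokes equations. It is a free flow by (P), because $\psi,\partial_t\psi,b,\Lambda b\in\mathcal X$. Set

$$
\Phi(a,\beta)=\Sigma(d)+(-\nabla P\psi,\ P\partial_t\psi).
$$

With $c=-R\cdot a$, we have $s=-R\cdot d=b+c$. By (6), the traces of $\Phi(a,\beta)$ are

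$$
\begin{gathered}
\gamma u=(a,b),\qquad\gamma q=(2\Lambda+K)s+\partial_t\psi,\\
-\gamma\partial_yv=\Lambda(a+Rs)+Kd,\qquad\gamma\partial_yw=\Lambda c .
\end{gathered} \tag{8}
$$

The next lemma is needed only for uniqueness.

**Lemma 4.** *Let $(u,q)$ be a free flow with $a=\gamma v\in{}_0Z$.*

*(i) If $\gamma w=0$, then $(u,q)=\Phi(a,0)$, up to a function of $t$ in the pressure.*

*(ii) If $\gamma w\in Z$ and $\gamma q\in\mathcal X$, then $(u,q)=\Phi(a,\beta)$ for some $\beta\in{}_0Z$.*

*Proof.* Put $b=\gamma w$ and $(u',q')=(u,q)-\Sigma(a+Rb)$. This is a free flow with $\gamma u'=(-Rb,b)$.

The pressure $q'$ is harmonic for almost every $t$. By (P),

$$
\partial_y(\nabla_xq'+R\partial_yq')=R(\Lambda+\partial_y)\partial_yq'=0 .
$$

An $L_p(\Omega)$ function independent of $y$ vanishes, so $\nabla_xq'+R\partial_yq'=0$. Therefore $v'+Rw'$ solves the heat equation with zero data, and $v'=-Rw'$.

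The divergence equation now reads $(\partial_y+\Lambda)w'=0$. Hence $u'=P(-Rb,b)$. This field is harmonic, so $\nabla q'=-\partial_tu'$. If $b=0$, this proves (i).

In case (ii), put $\psi=\int_0^t\gamma q'\in H^1_p(J;X)$. Then $\nabla_x\psi=-\gamma v'=Rb$, so $\Lambda\psi=b$. It follows that $\psi,b\in{}_0Z$, and (7) holds with $\beta=b+\psi/\alpha$. The free flows $(u',q')$ and $(-\nabla P\psi,P\partial_t\psi)$ have the same velocity and the same pressure trace, so they coincide. ∎

## 5. The boundary system

**Lemma 5.** *Each of the following maps is an isomorphism from ${}_0Z$ to $\mathcal X$, with the appropriate number of components:*

$$
\begin{aligned}
&\text{(T)}&a&\mapsto B_v\Phi(a,0),\\
&\text{(N)}&\beta&\mapsto B_w\Phi(0,\beta),\\
&\text{(F)}&(a,\beta)&\mapsto(B_v,B_w)\Phi(a,\beta).
\end{aligned}
$$

*Proof.* By (8) and $\alpha b+\psi=\alpha\beta$,

$$
\begin{aligned}
B_v\Phi&=\alpha\partial_ta+\Lambda\bigl(\kappa a+\kappa Rc+(\kappa-1)Rb\bigr)+\kappa Kd,\\
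B_w\Phi&=\alpha\partial_t\beta+\Lambda\bigl(2b-(\kappa-1)c\bigr)+Ks .
\end{aligned}
$$

Every tangential field splits uniquely and boundedly as $a=a'+Rc$ with $R\cdot a'=0$, namely with $c=-R\cdot a$. Substituting this and $b=\beta-S\beta$ gives

$$
\begin{aligned}
B_v\Phi&=D_\kappa a'+R\bigl(D_{2\kappa}c+(\kappa-1)\Lambda\beta\bigr)+M_v,\\
B_w\Phi&=D_2\beta-(\kappa-1)\Lambda c+M_w,
\end{aligned} \tag{9}
$$

where

$$
M_v=\kappa Kd-(\kappa-1)R\Lambda S\beta,\qquad M_w=Ks-2\Lambda S\beta .
$$

By Lemma 2, the boundedness of $\Lambda S$, and $\|\beta\|_\lambda\le\lambda^{-1}\|\partial_t\beta\|_\lambda$,

$$
\|M_v\|_\lambda+\|M_w\|_\lambda\le C\lambda^{-1/2}\bigl([a]_\lambda+[\beta]_\lambda\bigr)\qquad(\lambda\ge1). \tag{10}
$$

Drop $M_v$ and $M_w$ for the moment. Write the right sides as $k_w$ and $k_v=k'+Rk_c$, with $R\cdot k'=0$. The three systems are equivalent to

$$
\begin{aligned}
\text{(T)}\quad&D_\kappa a'=k',\qquad D_{2\kappa}c=k_c;\\[2pt]
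\text{(N)}\quad&D_2\beta=k_w;\\[2pt]
\text{(F)}\quad&D_\kappa a'=k',\qquad D_{\kappa+1}(c+\beta)=k_c+k_w,\\
&D_{\kappa+1}\beta=k_w+(\kappa-1)\Lambda(c+\beta).
\end{aligned}
$$

In (F), the second equation is the sum of the equations with right sides $k_c$ and $k_w$. The third is the $k_w$-equation rearranged.

Lemma 1(b) solves these equations one after another, uniquely and with bounds independent of $\lambda$. Fix $\lambda$ large. By (10), a Neumann series then inverts the full operator (9) in each case. Since $J$ is bounded, the weighted norms are equivalent to the original ones. ∎

## 6. Proof of the theorem

**Uniqueness.** The difference of two solutions is a free flow with homogeneous boundary conditions and $\gamma v\in{}_0Z$. By Lemma 4 it equals $\Phi(a,\beta)$, with $\beta=0$ in case (T) and $a=0$ in case (N). Lemma 5 gives $(a,\beta)=0$.

**Existence.** The first three steps produce a flow that satisfies everything except the dynamic equations. The fourth corrects it.

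*Step 1: the interior equations and the normal trace.* In case (N) let $a_*=h_v$. Otherwise choose $a_*\in Z$ with $a_*(0)=a_0$. By (H) there is $\bar u\in E$ with $\bar u(0)=u_0$ and $\gamma\bar u=(a_*,\eta)$.

Put $\tilde g=g-\operatorname{div}\bar u$. By Green's formula,

$$
\tilde\ell(t)\varphi:=-\int_\Omega\tilde g(t)\varphi=\ell(t)\varphi-\int_\Omega\bar u(t)\cdot\nabla\varphi .
$$

By (D3), $\tilde\ell\in H^1_p(J;\hat H_p^{-1})$ and $\tilde\ell(0)=0$.

For a field $A$ on $\Omega$, let $A^+$ be its extension to $\mathbb R^n$ with tangential part even and normal part odd in $y$. Let $A^-$ be the extension with the opposite parities. Both $Q$ and the heat flow preserve these two symmetry types.

By the Hahn–Banach theorem, each element of $\hat H_p^{-1}$ has the form $\varphi\mapsto\int_\Omega A\cdot\nabla\varphi$, with $A\in L_p(\Omega)$ of the same norm. The functional determines $\operatorname{div}A^+$, because for $\varphi\in C_c^\infty(\mathbb R^n)$

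$$
\int_{\mathbb R^n}A^+\cdot\nabla\varphi=\int_\Omega A\cdot\nabla\bigl(\varphi(x,y)+\varphi(x,-y)\bigr).
$$

Hence $QA^+$ is a well-defined, bounded, linear function of the functional.

Applying this map to $\tilde\ell(t)$ gives $G\in H^1_p(J;L_p(\mathbb R^n))$ with $G(0)=0$. Its divergence is the even extension of $\tilde g$, which lies in $L_p(J;H^1_p(\mathbb R^n))$. By (R), $G\in L_p(J;H^2_p(\mathbb R^n))$.

Let $\tilde f=f-(\partial_t-\Delta)(\bar u+G)$ on $\Omega$. On $\mathbb R^n$, solve

$$
(\partial_t-\Delta)\tilde u=(1-Q)\tilde f^+,\qquad\tilde u(0)=0,\qquad\nabla q_1=Q\tilde f^+ .
$$

Here and below, potentials are normalized to have mean zero on the unit ball. Then $\operatorname{div}\tilde u=0$, and the normal components of $G$ and $\tilde u$ are odd in $y$. So $u_1=\bar u+G+\tilde u$ and $q_1$ solve (1), with $\gamma w_1=\eta$ and $u_1-\bar u\in{}_0E$.

*Step 2: the pressure trace.* In case (T), let $(u_2,q_2)=(u_1,q_1)$.

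In the other cases, define $q_0$ by $\nabla q_0=Q(\nabla q_1|_\Omega)^-$. Then $q_0$ is odd in $y$, so $\gamma q_0=0$. The function $r=q_1-q_0$ is harmonic in $\Omega$, and $\nabla r\in L_p(J\times\Omega)$.

Put $r_1(t,x,y)=r(t,x,y+1)$. By (P), $\nabla r_1\in L_p(J;H^2_p(\Omega))$. The difference

$$
r-r_1=-\int_0^1\partial_yr(t,x,y+\tau)\,d\tau
$$

lies in $L_p(J\times\Omega)$, as does its gradient $\nabla r-\nabla r_1$. Now add a free flow:

$$
(u_2,q_2)=(u_1,q_1)+\Bigl(\int_0^t\nabla r_1,\ -r_1\Bigr).
$$

Then $\gamma q_2=\gamma(r-r_1)\in\mathcal X$. The added velocity lies in $H^1_p(J;H^2_p(\Omega))$, so $\gamma w_2\in Z$.

*Step 3: the tangential trace.* Since $u_2-\bar u\in{}_0E$, we have $a_*-\gamma v_2\in{}_0Y$. Put

$$
(u_3,q_3)=(u_2,q_2)+\Sigma(a_*-\gamma v_2).
$$

This pair solves (1), and $\gamma v_3=a_*$. In case (T), $\gamma w_3=h_w$. In the other cases, $\gamma w_3\in Z$ and $\gamma q_3\in\mathcal X$.

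*Step 4: the dynamic equations.* The residuals of $(u_3,q_3)$ in the dynamic equations lie in $\mathcal X$. Lemma 5 gives $(a,\beta)\in{}_0Z$ such that

$$
(u,q)=(u_3,q_3)+\Phi(a,\beta)
$$

satisfies these equations, with $\beta=0$ in case (T) and $a=0$ in case (N). The correction preserves the Dirichlet equation, if there is one, and the initial values. Every step is bounded in the stated norms, which proves the estimate.

**Additional regularity.** In cases (T) and (F),

$$
\alpha\partial_t\gamma v=h_v+\gamma(\kappa\partial_yv+\nabla_xw).
$$

By (H), the last term lies in $W_p^{1/2-1/2p}(J;L_p(\Gamma))$, with norm at most $C\|u\|_E$. If $h_v$ also lies in this space, then $\gamma v\in W_p^{3/2-1/2p}(J;L_p(\Gamma))$, with the corresponding bound.

**Necessity.** Given a solution, take $\eta=\gamma w$ and, in cases (T) and (F), $a_0=(\gamma v)(0)$. Green's formula gives $\ell(t)\varphi=\int_\Omega u(t)\cdot\nabla\varphi$. This yields the regularity of $\ell$ and (2). The remaining conditions follow from the trace statements in (H). ∎
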